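# Good Reduction via Stable Sheaves for Derived Equivalent K3 Surfaces

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Hassett and Tschinkel [7] have asked whether having a model with good reduction, or with ADE reduction, is a derived invariant of a K3 surface over a $p$-adic field. In this paper we show that the answer to both questions is yes, in every residue characteristic.

Throughout, $R$ is a complete discrete valuation ring with fraction field $K$ of characteristic zero and perfect residue field $k$. We write $G=\mathrm{Gal}(\bar K/K)$, and a bar denotes base change to the algebraic closure.

**Definition.** *A model of a K3 surface $X$ over $K$ is a proper flat algebraic space over $R$ with generic fibre $X$. We say that $X$ has good reduction if it has a smooth model. We say that $X$ has ADE reduction if it has a model whose geometric special fibre is integral, with at worst rational double points. In the second case the total space is not required to be regular.*

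The special fibre of a smooth model is a K3 surface, and in particular is projective. The model itself need not be a scheme. Two K3 surfaces over $K$ are *derived equivalent* if there is a $K$-linear exact equivalence between their bounded derived categories of coherent sheaves.

**Theorem.** *Let $X$ and $Y$ be derived equivalent K3 surfaces over $K$.*

1. *$X$ has good reduction if and only if $Y$ does. The same holds if the smooth models are required to be projective.*
2. *$X$ has ADE reduction if and only if $Y$ does.*

In particular, derived equivalent K3 surfaces over a number field have the same primes of bad reduction.

The difficulty is that no extension of $K$ is allowed. Derived equivalent K3 surfaces have isomorphic rational $\ell$-adic Mukai lattices, so it is natural to try a criterion of Néron–Ogg–Shafarevich type. Matsumoto [17] proved such a criterion for potential good reduction, when the residue characteristic is large compared with the degree of a polarization. Liedtke and Matsumoto [16] showed, assuming potential semistable reduction, that a K3 surface with unramified cohomology has good reduction over an unramified extension. They also showed that this extension is sometimes needed. Under the same assumption, Chiarellotto, Lazda and Liedtke [5] decide when it is needed, by comparing the cohomology with that of an auxiliary surface over $k$. Bragg and Yang [3] study the reduction of twisted Fourier–Mukai partners, allowing finite extensions of $K$.

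None of these criteria characterizes ADE reduction, where inertia can act non-trivially and even wildly. Our proof does not use them, and makes no assumption of semistable reduction.

Instead we follow Mukai [19] and Orlov [20] in realizing $Y$ as a moduli space of sheaves on $X$. This is done over $K$ in §1, where we also find a Mukai vector for which slope semistability implies slope stability on all the reductions of $X$ that we need. In §2 we construct the moduli space over a smooth model. Such a model may have no polarization, so we take a polarization of its special fibre and project it to the Picard group of the generic fibre. In §3 we reduce the existence of an ADE model to the existence of a single valuation, which we then obtain from vector bundles on the singular model of $X$.

Finally, in §4 we show that the first part of the Theorem fails for twisted derived equivalences. The example also shows that the rational $\ell$-adic cohomology of a K3 surface cannot decide whether it has good reduction.

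## §1. Fourier–Mukai Partners over a Non-closed Field

For a K3 surface $X$ over $K$ we set
$$\tilde H(X)=H^0(\bar X,\hat{\mathbf Z})\oplus H^2(\bar X,\hat{\mathbf Z}(1))\oplus H^4(\bar X,\hat{\mathbf Z}(2)),$$
with the Mukai pairing $\langle(r,c,s),(r',c',s')\rangle=c.c'-rs'-sr'$. We put
$$N=\mathrm{Pic}(\bar X)^G,\qquad \tilde N=\mathbf Z\oplus N\oplus\mathbf Z\subseteq\tilde H(X).$$
The lattice $N$ is even, non-degenerate and contains an ample class. We write $N^*\subseteq N_{\mathbf Q}$ for its dual. A sheaf $E$ has Mukai vector $v(E)=(\mathrm{rk}\,E,\ c_1(E),\ \chi(E)-\mathrm{rk}\,E)$. If $E$ is simple, then $\dim\mathrm{Ext}^1(E,E)=v(E)^2+2$.

**Definition.** *An isometry between cohomology groups is geometric if it is $G$-equivariant and is induced by an algebraic cycle over $\bar K$ with rational coefficients. A vector $v\in\tilde N$ represents the K3 surface $Y$ if it is the image of $(0,0,1)$ under a geometric isometry $\tilde H(Y)\to\tilde H(X)$.*

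If $v$ represents $Y$, then $v^2=0$, and the image of $(-1,0,0)$ is a vector
$$w=(r',c',s')\in\tilde N\quad\text{with}\quad\langle v,w\rangle=1. \tag{1}$$

A derived equivalence over $K$ is given by a kernel on $Y\times X$, and so induces a geometric isometry [19, 20]. We may compose this with any of the following geometric isometries of $\tilde H(X)$:
$$-1,\qquad \tau(r,c,s)=(s,c,r),\qquad e_D(r,c,s)=\bigl(r,\ c+rD,\ s+c.D+\tfrac12 rD^2\bigr)\quad(D\in N).$$

For $v\in\tilde N$ and an ample class $H\in N_{\mathbf Q}$, the moduli space $M_H(v)$ of Gieseker semistable sheaves is defined over $K$. The next statement is an equivariant form of the argument of [20]; compare also [15].

**Proposition 1.1.** *Let $v=(r,c,s)$ represent $Y$, with $r>0$. Suppose that every $H$-semistable sheaf on $\bar X$ with Mukai vector $v$ is stable. Then $M_H(v)\cong Y$ over $K$.*

Proof: By Mukai's theorem [19], $M=M_H(v)$ is non-empty and is a K3 surface, and a quasi-universal sheaf induces an isometry from $v^\perp/v$ to $H^2(\bar M)$. This isometry does not depend on the quasi-universal sheaf, so it is $G$-equivariant. We obtain a geometric isometry $\phi:H^2(\bar Y)\to H^2(\bar M)$. Changing its sign if necessary, we may assume that it preserves the positive cones.

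The Weyl group of $\bar M$ contains a unique element $u$ such that $u\phi$ takes the ample cone to the ample cone. Both ample cones are $G$-stable, and $G$ normalizes the Weyl group. So $u$ commutes with $G$, and $u\phi$ is geometric.

The surfaces and the cycle are defined over a countable algebraically closed field, which we may embed in $\mathbf C$. There $u\phi$ is an integral Hodge isometry. By the Torelli theorem, $u\phi=f^*$ for an isomorphism $f:\bar M\to\bar Y$. Automorphisms of a K3 surface act faithfully on $H^2$, so $f$ equals each of its Galois conjugates. ∎

For §3 we need to choose $v$ more carefully.

**Proposition 1.2.** *If $X$ and $Y$ are derived equivalent, then $Y$ is represented by a vector $v=(r,c,s)$ with $r\ge2$ and with the following property. If $m$ is the greatest common divisor of $r$ and the numbers $c.D$ for $D\in N$, then there are no positive integers $t,t'$ with*
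$$tt'r\le m^2\quad\text{and}\quad t'+ts\equiv0\pmod m. \tag{2}$$

Proof: Let $\Delta=[N^*:N]$. Consider first any $v$ which represents $Y$ and has $r>0$. Since $c/m\in N^*$ and $c^2=2rs$, the number $m^2$ divides $2\Delta rs$. By (1), $m$ is prime to $s$. Hence $m^2\le2\Delta r$, and any solution of (2) has $t,t'\le2\Delta$.

Fix an ample class $h\in N$ and a prime $q>16\Delta^2+1$ not dividing $h^2$. The set
$$\Sigma=\{\pm t'/t\ \mid\ 1\le t,t'\le2\Delta\}\subseteq\mathbf F_q^*$$
has fewer than $(q-1)/2$ elements. It is enough to find a representing vector with $r\ne0$ and
$$v\equiv(0,0,\sigma)\pmod{q\tilde N},\qquad\sigma\notin\Sigma.$$
Indeed, we may then change sign to make $r>0$. The prime $q$ divides both $r$ and $m$, so $r\ge 2$ and (2) has no solution.

Start with any representing vector, and work modulo $q$. If $r\equiv s\equiv0$, then $c.c'\equiv1$ by (1), and $e_{c'}$ makes $s\not\equiv0$. So after applying $\tau$ if necessary, we have $r\not\equiv0$. A suitable $e_D$ then makes $c\equiv0$, and since $v^2=0$ we get $v\equiv(r,0,0)$.

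Applying $\tau e_{\lambda h}$ changes the first coordinate to $\sigma=\lambda^2rh^2/2$. As $\lambda$ runs over $\mathbf F_q^*$, this takes $(q-1)/2$ non-zero values, so we can arrange $\sigma\notin\Sigma$. As before, we then reduce to $v\equiv(\sigma,0,0)$. For large $n$, the isometry $e_{nqh}$ makes the last coordinate a non-zero integer without changing $v$ modulo $q$. A final application of $\tau$ gives the vector we want. ∎

Fix such a $v$. We call an ample class $L\in N$ *general* if $L.\gamma\ne0$ for every non-zero $\gamma\in N^*$ with $\gamma^2\ge-2r^4$. The hyperplanes $\gamma^\perp$ are locally finite in the positive cone, so general classes exist.

We shall use the slope $\mu_H=c_1.H/\mathrm{rk}$ for classes $H$ which are only nef and big. A torsion-free sheaf $E$ is $\mu_H$-stable if $\mu_H(F)<\mu_H(E)$ for all subsheaves with $0<\mathrm{rk}\,F<\mathrm{rk}\,E$. Semistability is defined similarly. A $\mu_H$-stable sheaf is simple: an endomorphism has constant characteristic polynomial, and after subtracting an eigenvalue it drops rank, so it vanishes by stability.

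Huybrechts [8] showed that a complex Fourier–Mukai partner is a moduli space of slope stable bundles. We need a version of this which survives an enlargement of the Picard group.

**Proposition 1.3.** *Let $v$ be as in Proposition 1.2 and let $L$ be general. Let $S$ be a K3 surface over an algebraically closed field, with an isometric embedding $N\subseteq\mathrm{Pic}\,S$ for which $L$ is nef.*

1. *Every $(-2)$-curve on $S$ orthogonal to $L$ is orthogonal to $N$.*
2. *There is a convex neighbourhood $V$ of $L$ in $(\mathrm{Pic}\,S)_{\mathbf R}$ such that, for every nef $H\in V$, every $\mu_H$-semistable sheaf with Mukai vector $v$ is $\mu_H$-stable and locally free.*
3. *If $H\in V$ is ample and rational, then every such sheaf is also $\mu_L$-stable.*

Proof: The orthogonal complement of $N$ in $\mathrm{Pic}\,S$ is negative definite. So a class $\eta\in\mathrm{Pic}\,S$ projects to a class $\gamma\in N^*$ with $\gamma^2\ge\eta^2$. Since $L$ is general, we have
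$$\eta^2\ge-2r^4\ \text{ and }\ \eta.L=0\quad\Longrightarrow\quad\eta\perp N. \tag{3}$$
This proves the first statement.

Only finitely many classes $\eta$ with $\eta^2\ge-2r^4$ are orthogonal to some point of a given compact subset of the positive cone. We can therefore choose $V$ so that any such $\eta$ which is orthogonal to a point of $V$ is orthogonal to $L$.

Suppose that $E$ is $\mu_H$-semistable but not $\mu_H$-stable. Then it has a filtration with $\mu_H$-stable factors $E_1,\dots,E_n$ of the same slope, where $2\le n\le r$. Write $v_i=v(E_i)=(r_i,c_i,s_i)$, and put
$$x_i=r_i/r,\qquad \xi_i=c_i-x_ic,\qquad y_i=s_i-x_is-\xi_i.c/r.$$
Then $\sum y_i=0$. Using $c^2=2rs$ and the simplicity of $E_i$, we find
$$-2\le v_i^2=\xi_i^2-2r_iy_i. \tag{4}$$
Dividing by $r_i$ and summing gives $\sum\xi_i^2/r_i\ge-2r$. Since $\xi_i.H=0$, each $\xi_i^2\le0$. Hence $(r\xi_i)^2\ge-2r^4$. By the choice of $V$ and by (3), $\xi_i$ is orthogonal to $N$. Thus
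$$v_i=x_iv+(0,\xi_i,y_i).$$

If $y_i=0$, then $\langle v_i,w\rangle=x_i$, which is not an integer. So no $y_i$ vanishes, and we may choose $i$ with $y_i>0$. By (4), $r_iy_i\le1$. The numbers $x_ir=r_i$ and $x_i(c.D)=c_i.D$, for $D\in N$, are integers. Hence $t=mx_i$ and $t'=my_i=ms_i-ts$ are positive integers. They satisfy (2), a contradiction. So $E$ is $\mu_H$-stable.

The double dual of $E$ is then $\mu_H$-stable too. If $l$ is the length of $E^{\vee\vee}/E$, we get $-2rl=v(E^{\vee\vee})^2\ge-2$. Since $r\ge2$, this forces $l=0$, which proves the second statement.

For the third, consider subsheaves $F\subseteq E$ with $0<\mathrm{rk}\,F<r$, and put
$$a=\mu_H(E)-\mu_H(F)>0,\qquad b=\mu_L(F)-\mu_L(E).$$
Both numbers have bounded denominators. Moreover $b$ is bounded above, since $L$ is nef and $E$ embeds in a sum of line bundles. Suppose that $b>0$ for some $F$. Among such subsheaves there is then one for which $\theta=a/(a+b)$ is least. With respect to $(1-\theta)H+\theta L\in V$, the sheaf $E$ is slope semistable but not slope stable, contradicting the second statement. So $E$ is $\mu_L$-semistable, and therefore $\mu_L$-stable. ∎

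## §2. Good Reduction

Let $\mathcal X$ be a smooth model of $X$, with special fibre $X_0$. Specialization is a $G$-equivariant isometric embedding $\mathrm{Pic}\,\bar X\subseteq\mathrm{Pic}\,\bar X_0$.

Let $H_0$ be a Galois invariant rational ample class on $\bar X_0$. It need not lift to $X$. Let $H$ be its orthogonal projection to $(\mathrm{Pic}\,\bar X)_{\mathbf Q}$, so that
$$H.D=H_0.D\qquad\text{for all }D\in\mathrm{Pic}\,\bar X.$$
Then $H$ is $G$-invariant. It is positive on every curve, since effective classes specialize to effective classes, and $H^2\ge H_0^2>0$. So $H$ is ample.

We measure degrees by $H$ on the generic fibre and by $H_0$ on the special fibre. Rank, degree and Euler characteristic are then constant in every flat family of sheaves. On both fibres, Gieseker stability is stability for the lexicographically ordered pair $(\mu,\chi/\mathrm{rk})$. This is enough to construct a relative moduli space.

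Let $\mathcal S$ be the moduli space of simple sheaves on the fibres of $\mathcal X$. It is a quasi-separated algebraic space, locally of finite type over $R$, and the stack of simple sheaves is a $\mathbf G_m$-gerbe over it [14].

**Proposition 2.1.** *Let $v\in\tilde N$ have positive rank. Suppose that $M_H(v)$ is non-empty, and that all semistable sheaves with Mukai vector $v$ on $\bar X$ and on $\bar X_0$ are stable. Then there is an open subspace $\mathcal M\subseteq\mathcal S$, smooth and proper over $R$, whose generic fibre is $M_H(v)$ and whose special fibre is a union of components of $M_{H_0}(v)$.*

Proof: The spaces $M_H(v)$ and $M_{H_0}(v)$ are projective [10, 12], and are open in the two fibres of $\mathcal S$. Let $\mathcal W$ be their union. Below, $A$ denotes a complete discrete valuation ring dominating $R$, with uniformizer $a$ and algebraically closed residue field. We replace $A$ by a finite extension whenever this is convenient.

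*Claim 1: $\mathcal W$ is open in $\mathcal S$.*

*Claim 2: $\mathcal W$ is proper over $R$.*

*Proof of Claim 1:* The set $\mathcal W$ is locally constructible, so we must show that it is stable under generization. Let $\mathcal E$ be an $A$-flat sheaf on $\mathcal X_A$ whose special fibre $E$ lies in $M_{H_0}(v)$. Its generic fibre has Mukai vector $v$, because specialization is injective. Any subsheaf of the generic fibre extends to a subsheaf of $\mathcal E$ with flat quotient. It thus gives a subsheaf of $E$ with the same rank, degree and Euler characteristic. So the generic fibre is torsion-free and stable.

*Proof of Claim 2:* The space $\mathcal W$ is of finite type with proper fibres. It is therefore enough to check the valuative criteria for rings $A$ as above.

Suppose that two flat sheaves on $\mathcal X_A$ have stable special fibres and isomorphic generic fibres. After multiplying by a power of $a$, the isomorphism extends to a map which is non-zero on the special fibres. By stability it is an isomorphism. So $\mathcal W$ is separated.

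For the existence of limits we follow Langton [13] (see also [10], §2.B). We give the argument, since $\mathcal X$ need not be projective. A stable sheaf on the generic fibre extends to a reflexive sheaf $\mathcal E^0$ on $\mathcal X_A$, whose special fibre $E^0$ is torsion-free. We modify it in two passes. In the first pass $p$ denotes $\mu$. In the second $p$ denotes $\chi/\mathrm{rk}$, and we work with $\mu$-semistable sheaves of slope $\mu(E^0)$.

Suppose that the special fibre $E^n$ of $\mathcal E^n$ is not semistable for $p$. Let $B^n$ be its maximal destabilizing subsheaf, and put
$$Q^n=E^n/B^n,\qquad\mathcal E^{n+1}=\ker(\mathcal E^n\to Q^n).$$
There is an exact sequence
$$0\to Q^n\to E^{n+1}\to B^n\to0,$$
whose first map is induced by multiplication by $a$. It shows that $E^{n+1}$ is torsion-free, and that it remains $\mu$-semistable in the second pass. It also shows that $p(B^{n+1})\le p(B^n)$, with equality only if $B^{n+1}\cap Q^n=0$.

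Assume that the process never stops. The numbers $p(B^n)$ have bounded denominators and exceed $p(E^0)$, so they are eventually constant. From then on $B^{n+1}\subseteq B^n$ and $Q^n\subseteq Q^{n+1}$. The ranks of the $Q^n$ become constant, and so do their degrees. Since $H_0$ is ample, the $Q^n$ then lie in a common reflexive hull, and so they stabilize.

After renumbering, multiplication by $a$ gives isomorphisms $\mathcal E^n/\mathcal E^{n+1}\cong\mathcal E^{n+1}/\mathcal E^{n+2}$ for all $n\ge0$. Hence the sheaves $\mathcal E^0/\mathcal E^n$ form a compatible system of quotients, flat over $A/a^n$, with special fibre $Q^0$. By Grothendieck's existence theorem for proper algebraic spaces [11], they come from an $A$-flat quotient of $\mathcal E^0$. This quotient destabilizes the generic fibre, a contradiction.

So both passes terminate. The resulting special fibre is semistable, and hence stable. This proves Claim 2.

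Now let $\mathcal M$ be the schematic closure of $M_H(v)$ in $\mathcal W$. It is proper and flat over $R$, of relative dimension $d=v^2+2$. At a geometric point $[E]$, the tangent space to the special fibre of $\mathcal W$ is $\mathrm{Ext}^1(E,E)$, which also has dimension $d$. So at points of $\mathcal M$, the special fibres of $\mathcal M$ and $\mathcal W$ agree and are smooth. By flatness and Nakayama's lemma, $\mathcal M$ is open in $\mathcal W$ and smooth over $R$. ∎

**Theorem 2.2.** *Let $X$ and $Y$ be derived equivalent. If $X$ has a smooth model, then so does $Y$. If the model of $X$ is projective, then that of $Y$ may be taken to be projective.*

Proof: Choose $v=(r,c,s)$ representing $Y$ with $r>0$, and $w=(r',c',s')$ as in (1). Let $h_0$ be the class of an ample line bundle on $X_0$. For large $n$, the class
$$H_0=c'+nrh_0$$
is ample, integral and Galois invariant.

A sheaf with Mukai vector $v$, on either fibre, has rank $r$, Euler characteristic $r+s$, and degree congruent to $c.c'$ modulo $r$. By (1), these three numbers have no common factor. Degrees are integers on both fibres, so no subsheaf of smaller positive rank has the same value of $(\mu,\chi/\mathrm{rk})$. Thus semistable sheaves are stable. By Proposition 1.1 we have $M_H(v)\cong Y$, and Proposition 2.1 gives a smooth model.

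If $\mathcal X$ is projective, take $h_0$ to be the restriction of an ample line bundle on $\mathcal X$. A multiple of $c'$ is the class of a line bundle on $X$, which extends to $\mathcal X$. So a multiple of $H_0$ comes from an ample line bundle on $\mathcal X$. Then $\mathcal M$ is open and closed in the projective relative moduli scheme of [12]. ∎

*Remark.* The argument uses the fact that $w$, and not only $v$, is Galois invariant. We shall see in §4 that this is necessary.

## §3. ADE Reduction

We use two known results, neither of which needs an assumption on the residue characteristic or on semistable reduction.

**(A)** (Artin [2].) A K3 surface with ADE reduction has good reduction over a finite extension of $K$. The geometric special fibre of the smooth model is the minimal resolution of that of the given model.

**(B)** (Liedtke and Matsumoto [16], §4.) Let $Z$ be a K3 surface with good reduction, and $L$ an ample line bundle on $Z$. Then $Z$ has a smooth model $\mathcal Z$ such that the extension $\mathcal L$ of $L$ is nef and big on the special fibre. The scheme $\mathrm{Proj}\bigoplus_n H^0(\mathcal Z,\mathcal L^n)$ is a projective model of $Z$. The natural morphism from $\mathcal Z$ to it contracts the $(-2)$-curves of the special fibre orthogonal to $\mathcal L$ to rational double points, and is an isomorphism elsewhere.

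If $X$ has ADE reduction, then (A) and Theorem 2.2 give a smooth model of $Y$ over an extension of $K$. This extension may be wildly ramified, and the problem is to descend. We first show that it is enough to descend the generic point of the special fibre.

**Definition.** *A K3 valuation ring of a K3 surface $Z$ over $K$ is a subring of $K(Z)$ of the following form. It is the local ring, at the generic point of the special fibre, of a smooth $R$-scheme whose generic fibre is birational to $Z$ and whose geometric special fibre is birational to a K3 surface.*

If $\mathcal O$ is such a ring, and $K'/K$ is a finite extension with ring of integers $R'$, then $\mathcal O\otimes_RR'$ is a K3 valuation ring of $Z_{K'}$. A separated noetherian algebraic space is a scheme near its points of codimension one. So any smooth or ADE model defines a K3 valuation ring.

The following is the argument of Matsusaka and Mumford [18].

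**Lemma 3.1.** *If $Z$ has a smooth model $\mathcal Z$, then its only K3 valuation ring is the one defined by $\mathcal Z$.*

Proof: A K3 valuation ring $\mathcal O$ has a centre on the special fibre of $\mathcal Z$, by properness. Suppose that this centre has codimension at least two in $\mathcal Z$. Passing to an étale chart, we obtain an étale local extension of $\mathcal O$ which is the local ring of an exceptional divisor over a regular scheme. By Abhyankar's theorem [1], such a divisor is ruled. A K3 surface is then separably dominated by a ruled surface. This is impossible, since a K3 surface has a non-zero regular 2-form. ∎

**Proposition 3.2.** *Suppose that $Z$ has good reduction over some finite extension of $K$, and has a K3 valuation ring over some finite unramified extension of $K$. Let $L$ be an ample line bundle on $Z$. Then $Z$ has a projective ADE model $\mathcal P$ over $R$, which after a finite extension becomes the model associated with $L$ in (B).*

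Proof: Let $\mathcal O_1$ be a K3 valuation ring over the unramified extension $K_1$, which we may take to be Galois. Let $K'\supseteq K_1$ be a field of good reduction, and write $R_1$ and $R'$ for the rings of integers. Over $R'$, choose $(\mathcal Z,\mathcal L)$ as in (B), and let $\mathcal O'$ be the K3 valuation ring of $\mathcal Z$.

By Lemma 3.1, $\mathcal O_1\otimes_{R_1}R'=\mathcal O'$. So $\mathcal O_1$ is the only K3 valuation ring over $K_1$, and it is stable under $\mathrm{Gal}(K_1/K)$. Put $\mathcal O=\mathcal O_1\cap K(Z)$. Since $R_1/R$ is étale, Galois descent gives $\mathcal O\otimes_RR_1=\mathcal O_1$. Therefore
$$\mathcal O\otimes_RR'=\mathcal O'.$$

Write $L=\mathcal O_Z(D)$, and take $\mathcal L$ to be defined by the closure of $D$. Inside $K(Z)$, set
$$A_n=H^0(Z,nD)\cap\mathcal O.$$
Flat base change commutes with finite intersections, so
$$A_n\otimes_RR'=H^0(Z_{K'},nD)\cap\mathcal O'=H^0(\mathcal Z,\mathcal L^n).$$
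Hence $\mathcal P=\mathrm{Proj}\bigoplus A_n$ becomes the model of (B) over $R'$. By faithful flatness, it is a projective ADE model over $R$. ∎

We shall find the valuation for $Y$ on a moduli space of vector bundles over the singular model of $X$. The next lemma shows that this space has a non-empty special fibre.

**Lemma 3.3.** *Let $S$ be a K3 surface over an algebraically closed field, and $L$ a nef and big class on $S$. Let $\pi:S\to P$ contract the $(-2)$-curves orthogonal to $L$. Let $M$ be a smooth irreducible open subset of the space of simple sheaves on $S$. Suppose that its members are $\mu_L$-stable vector bundles, of degree zero on each contracted curve. Then the general member of $M$ is the pull-back of a slope stable vector bundle on $P$.*

Proof: Let $C$ be a contracted curve and $[E]\in M$, of rank $r$. We first show that
$$\mathrm{Hom}(E,E)\to\mathrm{Hom}(E,E(C))$$
is surjective. The coefficients of the characteristic polynomial of a map $E\to E(C)$ are sections of the sheaves $\mathcal O(jC)$, and so are constant. After subtracting an eigenvalue, the map drops rank. But $E$ and $E(C)$ are $\mu_L$-stable of the same slope, so the map is then zero.

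By Serre duality, $H^2(\mathcal End\,E(-C))\to H^2(\mathcal End\,E)$ is injective. Hence the restriction map
$$H^1(S,\mathcal End\,E)\to H^1(C,\mathcal End\,E|_C)$$
is surjective. Since $M$ is smooth, the deformations of $E$ induce a versal deformation of $E|_C$. Any bundle of degree zero on $\mathbf P^1$ deforms to the trivial bundle. So the general member $E$ of $M$ is trivial on $C$, and therefore on all the contracted curves.

Now let $\Gamma$ be the fundamental cycle of a singular point of $P$. It is obtained from a single component $\Gamma_1$ by steps $\Gamma_{j+1}=\Gamma_j+C_j$, where $C_j$ is a component with $\Gamma_j.C_j=1$. The kernel of $E|_{\Gamma_{j+1}}\to E|_{\Gamma_j}$ is $\mathcal O_{C_j}(-1)^{\oplus r}$, which has no cohomology. So a frame of $E|_{\Gamma_1}$ extends to $r$ sections of $E|_\Gamma$. These form a frame, since $\Gamma$ is connected and $E$ is trivial on each of its components.

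As the singularity is rational, $H^1(\mathcal O_\Gamma(-n\Gamma))=0$ for all $n\ge0$. The frame therefore extends to the formal neighbourhood of $\Gamma$. By the theorem on formal functions, $F=\pi_*E$ is locally free and $E=\pi^*F$. A subsheaf of $F$ generates a subsheaf of $E$ with the same rank and $L$-degree, so $F$ is slope stable. ∎

**Theorem 3.4.** *Let $X$ and $Y$ be derived equivalent. If $X$ has ADE reduction, then $Y$ has a projective ADE model.*

Proof: Choose $v=(r,c,s)$ as in Proposition 1.2, and an ample line bundle $L$ on $X$ whose class is general. Proposition 1.3, applied to $\bar X$, and Proposition 1.1 give
$$M_L(v)\cong Y\quad\text{over }K.$$

By (A), we may apply Proposition 3.2 to $(X,L)$. We obtain a projective ADE model $\mathcal P$ over $R$, a finite extension $K'/K$, and a smooth model
$$\pi:\mathcal X'\to\mathcal P_{R'}$$
such that $L$ is nef on the special fibre $X_0'$. Let $\mathcal S'$ be the space of simple sheaves on the fibres of $\mathcal X'$.

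Choose a rational ample class $H_0$ on $X'_0$ very close to $L$. Its projection $H$ to $(\mathrm{Pic}\,\bar X)_{\mathbf Q}$ is then also close to $L$. By Proposition 1.3, every semistable sheaf with Mukai vector $v$, on either geometric fibre of $\mathcal X'$, is stable, locally free and $\mu_L$-stable. Propositions 1.1 and 2.1, applied over $K'$, give an open subspace $\mathcal M\subseteq\mathcal S'$ which is a smooth model of $Y_{K'}$. Its special fibre $M_0$ is a K3 surface.

Let $K_1$ be the maximal unramified subextension of $K'/K$, with ring of integers $R_1$. Let $\mathcal B$ be the moduli scheme over $R_1$ of slope stable vector bundles on the fibres of $\mathcal P$, with the Hilbert polynomial given by $v$ [12]. Pull-back defines a morphism
$$\pi^*:\mathcal B_{R'}\to\mathcal S'.$$
On each fibre $R\pi_*\mathcal O=\mathcal O$. So $\pi^*$ is injective on geometric points, and it identifies the groups $\mathrm{Ext}^i(F,F)$ which govern deformations and obstructions. It is therefore an open immersion. Put
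$$\mathcal V=\mathcal M\cap\mathcal B_{R'}.$$
By the first part of Proposition 1.3, $c$ has degree zero on each curve contracted by $\pi$. So by Lemma 3.3, the special fibre of $\mathcal V$ is a dense open subset of $M_0$.

Let $\mathcal U$ be the image of $\mathcal V$ under the finite flat map $\mathcal B_{R'}\to\mathcal B$. It is an open subscheme of $\mathcal B$, with the following properties.

1. It is smooth over $R_1$, since smoothness at a point can be checked after flat base change.
2. Its special fibre is that of $\mathcal V$, since $R'$ and $R_1$ have the same residue field.
3. Its generic fibre consists of $\mu_L$-stable bundles with Mukai vector $v$, and so is a non-empty open subset of $M_L(v)_{K_1}\cong Y_{K_1}$.

Thus $\mathcal U$ defines a K3 valuation ring of $Y$ over $K_1$. Since $Y$ has good reduction over $K'$, Proposition 3.2 completes the proof. ∎

Derived equivalence is symmetric, so Theorems 2.2 and 3.4 prove the Theorem of the Introduction.

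## §4. Twisted Partners

We now show that good reduction can be lost on passing from a genus one fibration to its Jacobian. We detect the loss by comparing the cohomology of the generic fibre with that of the only possible special fibre, as is done in [5].

**Theorem 4.1.** *Let $K$ be a finite extension of $\mathbf Q_p$, with $p$ odd. There are K3 surfaces $X$ and $J$ over $K$, and a class $\alpha\in\mathrm{Br}(J)$, with the following properties.*

1. *$D^b(X)\cong D^b(J,\alpha)$ over $K$.*
2. *The $G$-modules $H^2(\bar X,\mathbf Q_\ell)$ and $H^2(\bar J,\mathbf Q_\ell)$ are isomorphic for every prime $\ell$.*
3. *$X$ has a smooth projective model, while $J$ does not have good reduction.*

Proof: Let $\epsilon\in k$ be a non-square. On $\mathbf P^1\times\mathbf P^1$, with coordinates $(s:t)$ and $(x:z)$, put
$$A=2st(t^2-s^2),\qquad C=t^4-6s^2t^2+s^4,\qquad f_0=\epsilon\bigl(A(x^4+z^4)+Cx^2z^2\bigr).$$

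We first check that the curve $f_0=0$ is smooth. If $i^2=-1$, then $(t\pm is)^4=C\pm2iA$, and so
$$C\pm2A=\tfrac{1\mp i}{2}(t+is)^4+\tfrac{1\pm i}{2}(t-is)^4.$$
Hence $C^2-4A^2$ has eight distinct roots, and the curve $A(u^2+u'^2)+Cuu'=0$ is smooth. It meets $uu'=0$ transversally, since $A$ has four distinct roots. Its inverse image under $(u:u')=(x^2:z^2)$ is therefore smooth, as claimed.

Lift $f_0$ to a form $f$ of bidegree $(4,4)$ over $R$. The double cover $y^2=f$ is a smooth projective model of a K3 surface $X$, with special fibre $X_0$. Projection to $(s:t)$ is a genus one fibration on both surfaces. Squares have codimension two among binary quartics, and the lifts of $f_0$ are Zariski dense. So we may choose $f$ such that all geometric fibres of $X\to\mathbf P^1$ are integral.

Let $J$ be the Jacobian elliptic surface of $X$. It is the moduli space of torsion-free sheaves of rank one and degree zero on the fibres, all of which are stable. It is a K3 surface, and the twisted universal sheaf gives the equivalence in the first statement ([4]; see also [9], Chapters 11 and 16).

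The two fibrations have integral fibres, and have the same local system $\mathbf V$ of first cohomology groups over the smooth locus. Write $j$ for the inclusion of this locus in $\mathbf P^1$. By the Leray spectral sequence, the second cohomology of each surface is
$$\mathbf Q_\ell(-1)^{\oplus2}\oplus H^1(\mathbf P^1_{\bar K},j_*\mathbf V).$$
This proves the second statement.

Let $J_0$ be the relatively minimal Jacobian surface of $X_0$, which is again a K3 surface ([9], Chapter 11). Write $f=\sum a_nx^{4-n}z^n$. In every characteristic other than 2, the Jacobian of the curve $y^2=f$ has equation
$$\eta^2=\xi^3+a_2\xi^2+(a_1a_3-4a_0a_4)\xi+(a_0a_3^2+a_1^2a_4-4a_0a_2a_4)$$
(see [6]). This equation over $R$ defines a K3 valuation ring of $J$ with residue field $k(J_0)$.

Suppose that $J$ has a smooth model. By Lemma 3.1, its special fibre is birational to $J_0$ over $k$, and hence isomorphic to it. Smooth and proper base change, together with the second statement, then gives
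$$\#J_0(k)=\#X_0(k). \tag{5}$$

We now count points fibre by fibre. Each fibre of $X_0$ is a reduced double cover of a line, so it has at most two geometric components. As the fibres are reduced, $X_0$ and $J_0$ are isomorphic étale locally over $\mathbf P^1$. For $b\in\mathbf P^1(k)$, the fibre of either surface over $b$ has
$$1-\tau_b+n_b\cdot\#k$$
rational points. Here $n_b$ is the number of components fixed by Frobenius, and $\tau_b$ is the trace of Frobenius on the first cohomology of the fibre. That cohomology group consists of the inertia invariants in the first cohomology of the generic fibre, so $\tau_b$ is the same for both surfaces.

On $J_0$ the component meeting the zero section is fixed, and hence so is the other component if there is one. Therefore $n_b(X_0)\le n_b(J_0)$ for every $b$. At $t=0$, the fibre of $X_0$ is $y^2=\epsilon x^2z^2$, whose two components are interchanged. There $n_b(X_0)=0$, while $n_b(J_0)=2$. It follows that $\#X_0(k)<\#J_0(k)$, contradicting (5). ∎

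*Remark.* The surface $J$ is a moduli space of sheaves on $X$ with Mukai vector $(0,F,0)$, where $F$ is the class of a fibre. On $X_0$ this class is the sum of two conjugate curves. It therefore has even intersection number with every Galois invariant class, and there is no vector $w$ as in (1). This is the point at which the proof of Theorem 2.2 fails for twisted partners.

## References

1. Abhyankar, S.: On the valuations centered in a local domain. Amer. J. Math. **78**, 321–348 (1956).

2. Artin, M.: Algebraic construction of Brieskorn's resolutions. J. Algebra **29**, 330–348 (1974).

3. Bragg, D., Yang, Z.: Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic. Algebra Number Theory **17**, 1069–1126 (2023).

4. Căldăraru, A.: Nonfine moduli spaces of sheaves on K3 surfaces. Int. Math. Res. Not. **2002**, 1027–1056 (2002).

5. Chiarellotto, B., Lazda, C., Liedtke, C.: A Néron–Ogg–Shafarevich criterion for K3 surfaces. Proc. London Math. Soc. **119**, 469–514 (2019).

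6. Cremona, J., Fisher, T., Stoll, M.: Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves. Algebra Number Theory **4**, 763–820 (2010).

7. Hassett, B., Tschinkel, Y.: Rational points on K3 surfaces and derived equivalence. In: Brauer Groups and Obstruction Problems, Progr. Math. **320**, Birkhäuser, 87–113 (2017).

8. Huybrechts, D.: Derived and abelian equivalence of K3 surfaces. J. Algebraic Geom. **17**, 375–400 (2008).

9. Huybrechts, D.: Lectures on K3 Surfaces. Cambridge University Press, 2016.

10. Huybrechts, D., Lehn, M.: The Geometry of Moduli Spaces of Sheaves, 2nd edition. Cambridge University Press, 2010.

11. Knutson, D.: Algebraic Spaces. Lecture Notes in Math. **203**, Springer, 1971.

12. Langer, A.: Moduli spaces of sheaves in mixed characteristic. Duke Math. J. **124**, 571–586 (2004).

13. Langton, S.: Valuative criteria for families of vector bundles on algebraic varieties. Ann. of Math. **101**, 88–110 (1975).

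14. Lieblich, M.: Moduli of complexes on a proper morphism. J. Algebraic Geom. **15**, 175–206 (2006).

15. Lieblich, M., Olsson, M.: Fourier–Mukai partners of K3 surfaces in positive characteristic. Ann. Sci. École Norm. Sup. **48**, 1001–1033 (2015).

16. Liedtke, C., Matsumoto, Y.: Good reduction of K3 surfaces. Compositio Math. **154**, 1–35 (2018).

17. Matsumoto, Y.: Good reduction criterion for K3 surfaces. Math. Z. **279**, 241–266 (2015).

18. Matsusaka, T., Mumford, D.: Two fundamental theorems on deformations of polarized varieties. Amer. J. Math. **86**, 668–684 (1964).

19. Mukai, S.: On the moduli space of bundles on K3 surfaces I. In: Vector Bundles on Algebraic Varieties (Bombay, 1984), Tata Inst. Fund. Res. Stud. Math. **11**, 341–413 (1987).

20. Orlov, D.: Equivalences of derived categories and K3 surfaces. J. Math. Sci. **84**, 1361–1381 (1997).
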